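\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
Counting Fixed Vectors in the Finite General Linear and Unitary Groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman's generating function for the size and number of parts of a random
partition is derived by adding one dot to a diagram and summing two
telescoping series. The same recursion is obtained for $GL(n,q)$ and
$U(n,q)$ by counting pairs consisting of a group element and a vector which
it fixes. The formulas of Steinberg, of Rudvalis and Shinoda, and of Lusztig
for these groups follow, without symmetric functions, conjugacy class data
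or Moebius inversion.
\end{abstract}

\section{Introduction and Background} \label{Introduction}

In \cite{F1}, Fulman used a family of measures $M_{(u,q)}$ on partitions to
solve several counting problems in the finite general linear and unitary
groups. As in Macdonald \cite{Mac}, write $|\lambda|$ for the size of a
partition $\lambda$ and $\lambda_i'$ for the number of dots in column $i$ of
its diagram. Thus $\lambda$ has $\lambda_1'$ parts, of which
$m_i(\lambda)=\lambda_i'-\lambda_{i+1}'$ equal $i$. For any real $q$ with
$|q|>1$, put
\[ (1/q)_m=\prod_{r=1}^m (1-q^{-r}), \qquad |GL(m,q)|=q^{m^2}(1/q)_m. \]
The measures are given by
\[ M_{(u,q)}(\lambda)=u^{|\lambda|}\,w(\lambda)\prod_{r=1}^{\infty}
\Big(1-\frac{u}{q^r}\Big), \qquad
w(\lambda)=\frac{1}{q^{\sum_i(\lambda_i')^2}\prod_i (1/q)_{m_i(\lambda)}}. \]
This is the definition in \cite{F1}, rewritten by means of
$\sum_{h,i}\min(h,i)\,m_hm_i=\sum_i(\lambda_i')^2$. There $q>1$ and $0<u<1$,
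and the parameters $(-u,-q)$ serve for the unitary groups.

The motivation, which is not needed for our proofs, is as follows. If $n$ is
drawn with probability $(1-u)u^n$ and $\alpha$ is uniform in $GL(n,q)$, then
the sizes of the Jordan blocks of $\alpha$ at the eigenvalue 1 form a
partition with law $M_{(u,q)}$. Its size is the multiplicity of that
eigenvalue, and its number of parts is the dimension of the fixed space of
$\alpha$. The central result of \cite{F1} (Theorem 4 of the arXiv version)
is the joint law of these two statistics:
\begin{equation} \label{main}
\sum_{\lambda:\lambda_1'=k}x^{|\lambda|}M_{(u,q)}(\lambda)
=\frac{(ux)^k}{|GL(k,q)|}\,
\frac{\prod_{r=1}^{\infty}(1-\frac{u}{q^r})}{\prod_{r=1}^k(1-\frac{ux}{q^r})}.
\end{equation}

Several proofs of (\ref{main}) are known. The one in \cite{F1} rests on an
algorithm for growing partitions, whose validity is established in \cite{F2}
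with symmetric functions. For prime $q$ one can instead count finite abelian
groups, following Cohen and Lenstra \cite{CL}; Lengler \cite{Len} compares
the two approaches. The shortest proofs known to us use $q$-binomial
coefficients. One deletes the first column of $\lambda$, as in Fulman
\cite{F3}. This relates the sum for $k$ to the sums for all smaller $k$, and
solving the relation takes a terminating $q$-series summation. The other
reads $w(\lambda)$ as the generating function of an auxiliary family of
partitions with prescribed successive Durfee squares (Andrews \cite{A2}; see
Huang \cite{Hu} for this method in the present setting).

The proof given here deletes a single dot. It consists of one ratio of
weights and two telescoping sums. It needs no auxiliary objects and no
$q$-series identity, and it covers negative $q$ at the same time.

Passing from (\ref{main}) to the groups is a second source of difficulty. In
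\cite{F1} this is done with cycle indices, which depend on the conjugacy
classes and their sizes, due in the unitary case to Wall \cite{Wal}. We
avoid that step as well, by looking only at the stabilizer of one vector.

Section \ref{Counting} proves (\ref{main}) and its counterpart for the
groups. Section \ref{Applications} deduces the remaining enumerations of
\cite{F1}: the number of unipotent elements, the distribution of the
dimension of the fixed space, and the number of unipotent elements with
fixed space of a given dimension.

\section{Double Counting} \label{Counting}

Both theorems of this section come down to the recursion
\begin{equation} \label{rec}
(q^k-1)\Big(1-\frac{z}{q^k}\Big)F_k=z\,q^{1-k}F_{k-1} \qquad (k\geq 1)
\end{equation}
for a sequence of formal power series. Since
$|GL(k,q)|=q^{k-1}(q^k-1)|GL(k-1,q)|$, it says exactly that
$F_k=F_0\,f_k(z,q)$, where
\[ f_k(z,q)=\frac{z^k}{|GL(k,q)|\prod_{r=1}^k(1-\frac{z}{q^r})}. \]

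\begin{theorem} \label{Partitions} (Fulman \cite{F1}) Let $q$ be real with
$|q|>1$, and let $k\geq 0$. Then
\[ \sum_{\lambda:\lambda_1'=k}w(\lambda)\,z^{|\lambda|}=f_k(z,q), \]
both formally and for $|z|<|q|$. Hence (\ref{main}) holds whenever
$|ux|<|q|$.
\end{theorem}

\begin{proof}
Call the left side $F_k$. Since $F_0=1$, we must prove (\ref{rec}).

Let $\Lambda$ be a partition obtained from $\lambda$ by adding a dot to
column $s$. This raises $\sum_i(\lambda_i')^2$ by $\lambda_s'+\Lambda_s'$,
raises $m_s$ by one, and lowers $m_{s-1}$ by one if $s>1$. So
\[ \frac{w(\Lambda)}{w(\lambda)}=q^{-\lambda_s'-\Lambda_s'}\,
\frac{1-q^{-m_{s-1}(\lambda)}}{1-q^{-m_s(\Lambda)}}, \]
where the numerator is read as 1 if $s=1$. With the convention
$q^{-\lambda_0'}=0$, this is
\begin{equation} \label{dot}
\big(q^{\Lambda_s'}-q^{\Lambda_{s+1}'}\big)\,w(\Lambda)
=\big(q^{-\lambda_s'}-q^{-\lambda_{s-1}'}\big)\,w(\lambda).
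\end{equation}
Multiply by $z^{|\Lambda|}$ and sum over all such pairs $(\lambda,\Lambda)$
with $\Lambda_1'=k\geq1$.

On the left, fix $\Lambda$. The factor in parentheses is zero when no dot
can be removed from column $s$. So we may sum it over all $s\geq1$, and it
telescopes to $q^k-1$. On the right, $s=1$ gives each $\lambda$ with $k-1$
parts the factor $q^{1-k}$. For $s\geq2$, fix $\lambda$ with $k$ parts. The
factor is zero when no dot can be added to column $s$, and its sum over all
$s\geq 2$ telescopes to $1-q^{-k}$. Therefore
\[ (q^k-1)F_k=z\,q^{1-k}F_{k-1}+z\,(1-q^{-k})F_k, \]
which is (\ref{rec}).

The sign of $w(\lambda)$ is that of $q^{|\lambda|}$, so there is no
cancellation within a coefficient, and the sum converges absolutely for
$|z|<|q|$. Taking $z=ux$ gives (\ref{main}).
\end{proof}

{\bf Remarks}
\begin{enumerate}

\item Apart from the normalization $u/(q^{\Lambda_1'}-1)$, the factors on
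the right of (\ref{dot}) are Fulman's weights on the Young lattice, and
their telescoping is used in \cite{F1}. Equation (\ref{dot}) is a form of
the one-box relation between the two Pieri coefficients for Hall-Littlewood
polynomials \cite[Chapter III]{Mac}. The point here is that it can be read
off from the definition of $w$, and that the factors on the left telescope
too. This makes the growth algorithm unnecessary.

\item If $\alpha$ is unipotent of Jordan type $\Lambda$, then
$q^{\Lambda_s'}$ of its fixed vectors lie in the image of
$(\alpha-1)^{s-1}$. So the factors on the left of (\ref{dot}) sort the
$q^k-1$ nonzero fixed vectors of $\alpha$. For the groups we count these
vectors without sorting them.

\end{enumerate}

Now let $q$ be a prime power. Let $G_n$ be either $GL(n,q)$, in which case
$\eps=1$, or $U(n,q)\subset GL(n,q^2)$, in which case $\eps=-1$. The group
$G_0$ is trivial. Put $Q=\eps q$. The usual order formulas are
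\[ |G_n|=q^{n^2}(1/Q)_n=\eps^n|GL(n,Q)|. \]
For $\alpha\in G_n$, let $\Fix\alpha$ be its fixed space and let $a(\alpha)$
be the multiplicity of 1 as a root of its characteristic polynomial. Define
\[ p(n,k)=\frac{1}{|G_n|}\sum_{\alpha\in G_n:\ \dim\Fix\alpha=k}x^{a(\alpha)},
\qquad F_k=\sum_{n\geq0}p(n,k)\,u^n, \]
with $p(n,k)=0$ if $n$ or $k$ is negative. Note that $F_0=F_0(u)$ does not
involve $x$ and has constant term 1.

\begin{theorem} \label{Groups} For both families of groups and all $k\geq0$,
\[ F_k=F_0(u)\,f_k(\eps ux,Q)
=F_0(u)\,\frac{(ux)^k}{|G_k|\prod_{r=1}^k(1-\frac{\eps ux}{Q^r})}. \]
\end{theorem}

\begin{proof}
Put $z=ux$ and fix $k\geq1$. Let $\phi(\alpha)$ be $x^{a(\alpha)}$ if
$\dim\Fix\alpha=k$, and $0$ otherwise. Sum $\phi(\alpha)/|G_n|$ over all
pairs $(\alpha,v)$ with $\alpha v=v\neq0$. Fixing $\alpha$ first gives
$(q^k-1)p(n,k)$ for $GL(n,q)$ and $(q^{2k}-1)p(n,k)$ for $U(n,q)$. Now fix
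$v$ first. Since $\phi$ is a class function, each orbit of nonzero vectors
contributes the average of $\phi$ over the stabilizer of one of its members.
We compute these averages.

\begin{enumerate}

\item {\bf General Linear Groups} For $n\geq1$ there is one orbit. The
stabilizer of the first basis vector consists of the matrices
\[ \alpha=\begin{pmatrix}1&b\\0&\beta\end{pmatrix}, \]
with $\beta\in GL(n-1,q)$ and $b$ any row vector. Here
$a(\alpha)=a(\beta)+1$. Given $\beta$, let $j=\dim\Fix\beta$. With
probability $q^{-j}$ the functional $b$ vanishes on $\Fix\beta$, and then
$\dim\Fix\alpha=j+1$. Otherwise $\dim\Fix\alpha=j$. Hence
\[ (q^k-1)\,p(n,k)=x\big[q^{1-k}p(n-1,k-1)+(1-q^{-k})\,p(n-1,k)\big]. \]
Multiplying by $u^n$ and summing over $n$ gives (\ref{rec}).

\item {\bf Unitary Groups} Let $\ip{\ }{\ }$ be the Hermitian form, linear
in the first variable. We use the following textbook facts, valid in every
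characteristic \cite[Chapters 7 and 10]{Tay}. Nondegenerate Hermitian spaces
of equal dimension are isometric. Two nonzero vectors lie in the same orbit
exactly when they have the same norm $\ip{v}{v}\in\mathbb{F}_q$ (Witt's
theorem). Every nonzero norm occurs if $n\geq1$, and the norm zero occurs
exactly when $n\geq2$.

A vector of nonzero norm has stabilizer $U(n-1,q)$, acting on its orthogonal
complement. These $q-1$ orbits contribute $(q-1)\,x\,p(n-1,k-1)$.

For the remaining orbit, choose $v,v'$ of norm zero with $\ip{v}{v'}=1$, and
let $W=\{v,v'\}^{\perp}$. Writing out the conditions for an isometry shows
that the stabilizer of $v$ consists of the maps
\[ \alpha v=v,\qquad \alpha y=\beta y-\ip{\beta y}{b}\,v\quad(y\in W),\qquad
\alpha v'=v'+b+cv. \]
Here $\beta\in U(W)$ and $b\in W$ are arbitrary, and $c$ is any of the $q$
solutions of $c+c^q+\ip{b}{b}=0$. We have $a(\alpha)=a(\beta)+2$. A vector
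$sv+y+tv'$ is fixed by $\alpha$ exactly when
\[ (1-\beta)y=tb \qquad\mbox{and}\qquad \ip{\beta y}{b}=tc. \]
Given $\beta$, let $j=\dim\Fix\beta$. The image of $1-\beta$ is the
orthogonal complement of $\Fix\beta$ in $W$, so $b$ lies in it with
probability $q^{-2j}$.

If $b$ is not in this image, the equations force $t=0$ and confine $y$ to a
hyperplane of $\Fix\beta$. Thus $\dim\Fix\alpha=j$.

If $b=y_0-\beta y_0$, the fixed vectors with $t=0$ form a space of dimension
$j+1$. A fixed vector with $t=1$ must have $y\in y_0+\Fix\beta$, so one
exists exactly when $c=\ip{\beta y_0}{b}$. This is one of the $q$ allowed
values of $c$, as one sees by expanding
$\ip{\beta y_0+b}{\beta y_0+b}=\ip{y_0}{y_0}$. So $\dim\Fix\alpha$ is $j+2$
for one value of $c$, and $j+1$ for the other $q-1$ values.

Adding the contributions, multiplying by $u^n$ and summing over $n$ gives
\begin{align}
(q^{2k}-1)F_k={}&(q-1)zF_{k-1} \label{three}\\
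&+z^2\big[(1-q^{-2k})F_k+(q-1)q^{1-2k}F_{k-1}+q^{3-2k}F_{k-2}\big]. \nonumber
\end{align}
We want (\ref{rec}) with $(-z,Q)$ in place of $(z,q)$. That is, we want
\[ D_k=(Q^k-1)(1+zQ^{-k})F_k+zQ^{1-k}F_{k-1} \]
to vanish. Equation (\ref{three}) is the same as
\[ (Q^k+1)(1-zQ^{-k})\,D_k+zQ^{1-k}D_{k-1}=0. \]
Indeed, in the last expression the coefficients of $F_k$, $F_{k-1}$ and
$F_{k-2}$ are
\[ (Q^{2k}-1)(1-z^2Q^{-2k}),\qquad (Q+1)\,z\,(1-zQ^{1-2k}),\qquad
z^2Q^{3-2k}, \]
and $Q=-q$. Since $D_0=0$, induction gives $D_k=0$ for all $k$.

\end{enumerate}
\end{proof}

\section{Applications} \label{Applications}

It remains to expand and sum the series $f_k$. The identities needed for
this are classical and go back to Euler and Cauchy (see Chapters 2 and 3 of
Andrews \cite{A1}). We include the short proof. As usual, $[z^n]f$ is the
coefficient of $z^n$ in $f$.

\begin{lemma} \label{Series} For real $q$ with $|q|>1$,
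\begin{enumerate}
\item $\displaystyle \prod_{r=1}^k\frac{1}{1-z/q^r}
=\sum_{m\geq0}\frac{z^m}{q^m}\prod_{i=1}^m\frac{1-q^{1-k-i}}{1-q^{-i}}$,
\item $\displaystyle \prod_{r=1}^{\infty}\Big(1-\frac{z}{q^r}\Big)
=\sum_{m\geq0}\frac{(-1)^mq^{\binom m2}}{|GL(m,q)|}\,z^m$,
\item $\displaystyle \sum_{k\geq0}f_k(z,q)
=\prod_{r=1}^{\infty}\frac{1}{1-z/q^r}
=\sum_{m\geq0}\frac{q^{m(m-1)}}{|GL(m,q)|}\,z^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three products $H(z)=\sum h_mz^m$ have $h_0=1$ and satisfy, in order,
\begin{align*}
(1-z/q)H(z)&=(1-z/q^{k+1})H(z/q),\\
H(z)&=(1-z/q)H(z/q),\\
(1-z/q)H(z)&=H(z/q).
\end{align*}
Comparing coefficients shows that $(1-q^{-m})h_m$ is $h_{m-1}$ times
$q^{-1}(1-q^{1-k-m})$, $-q^{-m}$ and $q^{-1}$ respectively. This gives the
three expansions, and shows that each equation has only one solution with
$h_0=1$.

Finally, with $f_{-1}=0$ and the argument $q$ suppressed,
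\[ (1-z/q)f_k(z)=(1-z/q^{k+1})f_k(z/q)+(z/q^k)f_{k-1}(z/q), \]
because the two terms on the right are $q^{-k}$ and $1-q^{-k}$ times the
left side. Summing over $k$ shows that $\sum_kf_k$ solves the third
equation.
\end{proof}

\begin{center}
{\bf Application 1: Counting unipotent elements}
\end{center}

Steinberg \cite{St} counted the unipotent elements in every finite group of
Lie type. For the two families considered here, Fulman derived the count
from the following generating function.

\begin{cor} \label{Size} (Fulman \cite{F1}) For $|ux|<|q|$,
\[ \sum_{\lambda}x^{|\lambda|}M_{(u,q)}(\lambda)
=\prod_{r=1}^{\infty}\frac{1-u/q^r}{1-ux/q^r}. \]
\end{cor}

\begin{proof}
Sum Theorem \ref{Partitions} over $k$ and use part 3 of Lemma \ref{Series}.
The sum converges absolutely for the same reason as before.
\end{proof}

\begin{cor} \label{Steinberg} (Steinberg \cite{St}) Each of $GL(n,q)$ and
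$U(n,q)$ has $q^{n(n-1)}$ unipotent elements.
\end{cor}

\begin{proof}
An element $\alpha\in G_n$ is unipotent exactly when $a(\alpha)=n$. Since
$F_0(0)=1$, taking the coefficient of $u^nx^n$ in Theorem \ref{Groups} gives
\begin{equation} \label{unip}
\#\{\alpha\in G_n \mbox{ unipotent}:\ \dim\Fix\alpha=k\}
=|G_n|\,[z^n]f_k(\eps z,Q).
\end{equation}
By part 3 of Lemma \ref{Series}, the sum over $k$ is
$|G_n|\,\eps^nQ^{n(n-1)}/|GL(n,Q)|=q^{n(n-1)}$.
\end{proof}

\begin{center}
{\bf Application 2: The formulas of Rudvalis and Shinoda}
\end{center}

Let $P_n(k)$ be the probability that a uniform element of $G_n$ has a fixed
space of dimension $k$. Rudvalis and Shinoda \cite{RS} computed it by
Moebius inversion in a long unpublished manuscript, whose results are
recorded by Fulman and Stanton \cite{FS}. The cases $\eps=\pm1$ of the next
theorem are the four formulas reproved in \cite{F1}.

\begin{theorem} \label{RS} (Rudvalis and Shinoda \cite{RS})
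\begin{enumerate}
\item $\displaystyle P_n(k)=\frac{1}{|G_k|}\sum_{i=0}^{n-k}
\frac{(-1)^iQ^{\binom i2}}{Q^{ki}\,|G_i|}$,
\item $\displaystyle \lim_{n\to\infty}P_n(k)=
\frac{\prod_{r=1}^{\infty}(1-\eps Q^{-r})}
{q^{k^2}\prod_{i=1}^k(1-Q^{-i})(1-\eps Q^{-i})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
At $x=1$ we have $p(n,k)=P_n(k)$, so $\sum_kF_k=1/(1-u)$. Theorem
\ref{Groups} and part 3 of Lemma \ref{Series} then give
\begin{equation} \label{zero}
F_0(u)=\frac{1}{1-u}\prod_{r=1}^{\infty}\Big(1-\frac{\eps u}{Q^r}\Big).
\end{equation}
Substitute this in Theorem \ref{Groups}, and apply part 2 of Lemma
\ref{Series} at $(\eps u/Q^k,Q)$:
\[ \sum_{n\geq0}P_n(k)\,u^n
=\frac{u^k}{(1-u)|G_k|}\prod_{r>k}\Big(1-\frac{\eps u}{Q^r}\Big)
=\frac{u^k}{(1-u)|G_k|}\sum_{i\geq0}
\frac{(-1)^iQ^{\binom i2}}{Q^{ki}\,|G_i|}\,u^i. \]
The coefficient of $u^n$ is the first formula. The last series converges for
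all $u$, so $P_n(k)$ tends to $|G_k|^{-1}\prod_{r>k}(1-\eps Q^{-r})$. This
is the second formula, because $|G_k|=q^{k^2}(1/Q)_k$.
\end{proof}

{\bf Remarks}
\begin{enumerate}

\item By (\ref{zero}) and Theorem \ref{Groups}, $(1-u)F_k$ is the right side
of (\ref{main}) with parameters $(\eps u,\eps q)$. So the group theoretic
reading of (\ref{main}) has also been proved, for both families and
independently of Theorem \ref{Partitions}.

\item In the arXiv version of \cite{F1}, the infinite product in the unitary
limit is stated as starting at $r=0$. This is a misprint, and the proof
given there has $r=1$.

\end{enumerate}

\begin{center}
{\bf Application 3: Lusztig's count by rank}
\end{center}

Lusztig \cite{Lu} refined Steinberg's count for the classical groups by
keeping track of the rank of $\alpha-1$.

\begin{theorem} \label{Lusztig} (Lusztig \cite{Lu}) For $0\leq k\leq n$, the
number of unipotent elements of $G_n$ with a fixed space of dimension $k$ is
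\[ \frac{|G_n|}{|G_k|}\;
\frac{(1-Q^{-k})(1-Q^{-k-1})\cdots(1-Q^{1-n})}
{q^{n-k}\,(1-Q^{-1})(1-Q^{-2})\cdots(1-Q^{k-n})}. \]
For $\eps=1$ this is also the number of nilpotent $n\times n$ matrices of
rank $n-k$ over $\mathbb{F}_q$.
\end{theorem}

\begin{proof}
By (\ref{unip}), the number is $|G_n|/|G_k|$ times the coefficient of
$z^{n-k}$ in $\prod_{r=1}^k(1-\eps z/Q^r)^{-1}$. Apply part 1 of Lemma
\ref{Series}, noting that $\eps/Q=1/q$. The last assertion follows on
replacing $\alpha$ by $\alpha-1$.
\end{proof}

\section{Acknowledgements}

The formulas above are all due to the authors cited, and only the proofs are
offered as a contribution. Counting fixed vectors through orbits is the idea
behind Burnside's lemma. Fulman used it for the moments of the number of
fixed vectors in $GL(n,q)$ (see \cite{FS}). Adjoining one row and column at
a time is the device by which Borodin \cite{Bor} and Kirillov \cite{Kir}
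study the Jordan form of triangular matrices. Other elementary counts of
nilpotent matrices appear in Brouwer, Gow and Sheekey \cite{BGS}. Our
knowledge of \cite{Lu} and \cite{RS} comes from secondary accounts, and we
have not compared the proof of Theorem \ref{Groups} with their texts.

\end{document}
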